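\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title[Higher chord indices and finite type invariants]{Higher chord indices and the finite type invariants of virtual knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the chord index from single chords to finite sets of chords. We prove that a virtual knot invariant has degree at most $n$ if and only if it is a sum, over the sets of at most $n$ chords of a based Gauss diagram, of weights that depend only on the subdiagram and its index. We also show that the Vassiliev filtration of virtual knots splits according to the supporting genus. In particular, every finite type invariant of classical knots extends to virtual knots with the same degree. Both results hold for values in any abelian group. Finally we give, in every positive degree, infinitely many explicit chord index invariants that are not determined by the invariants of lower degree.
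\end{abstract}
\maketitle

\section{Introduction}
This paper studies how much of the finite type theory of virtual knots can be reached by chord indices. Finite type is always meant in the sense of Kauffman \cite{Kau}, that is, with respect to crossing changes. The chord index attaches an integer to each real crossing, and the signed numbers of crossings of given index form the writhe polynomial, an invariant of degree one. In \cite[Theorem 3.7]{Che} Cheng counted $n$-tuples of chords with prescribed indices and obtained invariants of degree $n$. He pointed out that these are only products of coefficients of the writhe polynomial, and he asked for invariants of higher degree built from refined chord indices. Our main result is that \emph{every} finite type invariant of virtual knots can be built in this way.

In degree one this was known. Henrich \cite{Hen} showed that the flat singular knots obtained by gluing one crossing at a time give a universal invariant; see also \cite{Pet,CGX}. Pairs of chords are used in the three loop invariant of Chrisman and Dye \cite{CD}, in the intersection polynomials \cite{HNNS}, and in the polynomials of Satoh and Wada \cite{SW}. In higher degrees there are particular families, such as the coefficients of the Jones polynomial \cite{Kau} and the parity formulas of Chrisman and Manturov \cite{CM}. We know of no earlier description by chord indices of all invariants of a given degree $n\geq2$.

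First, we define an index $\Ind(A)$ for each set $A$ of chords of a based Gauss diagram. It ignores all over and under information and is preserved by Reidemeister moves. Theorem \ref{main} says that an invariant $v$ has degree at most $n$ if and only if
\[
v(K)=\sum_{|A|\leq n}\varphi\bigl(G_A,\Ind(A)\bigr)
\]
for some function $\varphi$, where $G_A$ is the subdiagram formed by $A$. For classical knots the index is trivial, and the corresponding statement is Goussarov's theorem \cite{GPV}. Our proof adapts his descending algorithm, as presented in \cite{GPV} and \cite[Chapter 13]{CDM}, to chords labelled by loops on a surface.

Second, we use the same labels to construct a linear retraction from virtual knots onto the virtual knots of genus at most $g$ which respects the Vassiliev filtration (Theorem \ref{retract}). The case $g=0$ shows that each finite type invariant of classical knots extends to all virtual knots with the same degree. Goussarov, Polyak and Viro \cite{GPV} conjectured an extension to long virtual knots for their own, more restrictive, notion of finite type; we obtain the analogue for Kauffman's notion. The closest earlier construction is the projection to classical knots of Manturov and Nikonov \cite{Man}. It also combines Kuperberg's theorem with the deletion of chords according to their homotopy classes, and it extends classical invariants, but it gives no control of the degree. We obtain this control by inclusion and exclusion over many coverings.

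Third, we write down explicit invariants of every positive degree which need only the ordinary chord index. Unlike those of \cite[Theorem 3.7]{Che}, they detect knots on which all invariants of lower degree are trivial (Theorem \ref{loops}). They are virtual versions of formulas of Grishanov and Vassiliev \cite{GV}, later generalized by Mortier \cite{Mor}, for knots in a fixed thickened surface.

The last section states two problems that we have not solved.

\section{Virtual knots and higher chord indices}
\subsection{Virtual knots and surfaces}
All knots and surfaces are oriented, and $\Sigma_g$ is the closed connected surface of genus $g$. A \emph{diagram} on a surface is a generic immersed circle with over and under information at the crossings. Its Gauss diagram has one chord for each crossing $c$, directed from the overpass to the underpass and marked with the writhe $w(c)$. The Gauss diagram determines a virtual knot, and each Gauss diagram is realized on a ribbon surface, unique up to homeomorphism \cite{KK}. Two diagrams give the same virtual knot exactly when they are related by embeddings of surfaces and by Reidemeister moves $\Omega_1,\Omega_2,\Omega_3$ performed in discs \cite{KK,CKS}.

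Let $\K$ be the set of virtual knots. The \emph{supporting genus} $g(K)$ is the least $g$ such that $K$ has a diagram on $\Sigma_g$. We use Kuperberg's theorem in the following form.

\begin{theorem}[\cite{Kup}]\label{kup}
Let $D$ be a diagram of $K$ on $\Sigma_g$. If $g(K)=g$, then every diagram of $K$ on $\Sigma_g$ is obtained from $D$ by an isotopy in $\Sigma_g\times[0,1]$ and an orientation preserving homeomorphism of $\Sigma_g$. If $g(K)<g$, then $D$ is isotopic to a diagram that misses an essential simple closed curve.
\end{theorem}

In particular the virtual knots of genus zero are just the classical knots.

For a crossing $c$ of $D$, let $L_c$ be the loop which follows $D$ from the overpass of $c$ to its underpass. The \emph{chord index} of $c$ is the algebraic intersection number $\ind(c)=L_c\cdot D$. Up to an overall sign convention this is the index of \cite{Che}.

\subsection{The index of a set of chords}
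A \emph{based surface} is a compact connected surface $\Sigma$ with an interval $E\subset\partial\Sigma$, which runs from $e_1$ to $e_0$ in the boundary orientation. We write $\pi_1(\Sigma)$ for $\pi_1(\Sigma,e_0)$. A \emph{long diagram} on $\Sigma$ is a generic proper immersion $f:[0,1]\to\Sigma$ from $e_0$ to $e_1$, with crossing information. Closing it along $E$ gives a diagram with a base point. Every based Gauss diagram arises in this way: draw it on its ribbon surface and push a short arc around the base point into the boundary.

Put $\gamma=[f\cdot E]\in\pi_1(\Sigma)$. If $f(s)=f(t)$, put
\[
h(s,t)=\bigl[f|_{[0,s]}\cdot(f|_{[0,t]})^{-1}\bigr]\in\pi_1(\Sigma).
\]
The \emph{label} of a crossing $c$ passed at times $s<t$ is $h_c=h(s,t)$. Homotopy labels of this kind go back to Fiedler \cite{Fie}; see also \cite{Mor,Nik}.

\begin{definition}
Let $A$ be a set of crossings of a long diagram on $\Sigma$. The \emph{index} $\Ind(A)$ is the class of $(\Sigma;\gamma,(h_c)_{c\in A})$ under the equivalence relation generated by
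\[
(\Sigma;\gamma,(h_c))\sim(\Sigma';\iota_*\gamma,(\iota_*h_c)).
\]
Here $\iota:\Sigma\to\Sigma'$ is any \emph{embedding of based surfaces}, meaning an orientation preserving embedding with $\iota(E)=E'$.
\end{definition}

\begin{proposition}\label{basic}
The index has the following properties.
\begin{enumerate}
\item It depends only on the based Gauss diagram and on $A$, and it is unchanged by crossing changes.
\item A Reidemeister move away from the base point preserves the index of every set of crossings that survive the move. The crossing of $\Omega_1$ has trivial label, and the two crossings of $\Omega_2$ have equal labels.
\item We have $\ind(c)=\pm h_c\cdot\gamma$, the sign depending only on whether the overpass of $c$ comes first.
\item For a classical diagram, $\Ind(A)$ is represented by a disc with trivial labels.
\end{enumerate}
\end{proposition}
\begin{proof}
A regular neighbourhood of $f([0,1])\cup E$ embeds in $\Sigma$, is determined by the based Gauss diagram, and is not affected by crossing changes. This gives (1). Changing a loop inside a disc does not change its homotopy class, which gives (2). The class $h_c^{-1}$ is homologous to $L_c$ or to $\gamma-L_c$, which gives (3). Finally, a based classical diagram is a long diagram in a disc.
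\end{proof}

\section{Finite type invariants and index formulas}
\subsection{Finite type invariants}
We now allow diagrams to have singular crossings. Such a diagram $D$ represents an element $[D]$ of the free abelian group $\Z\K$, by the rule that a singular crossing is its positive resolution minus its negative resolution. Let $F_n\subset\Z\K$ be spanned by the diagrams with $n$ singular crossings. An invariant $v$ with values in an abelian group is extended linearly to $\Z\K$, and it has \emph{degree at most $n$} if $v(F_{n+1})=0$.

For a set $A$ of chords of a Gauss diagram $G$, let $G_A$ be the subdiagram that consists of these chords. It keeps their directions and signs, and the base point if there is one.

\begin{theorem}\label{main}
Let $v$ be a virtual knot invariant with values in an abelian group, and let $n\geq0$. Then $v$ has degree at most $n$ if and only if there is a function $\varphi$ such that
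\begin{equation}\label{formula}
v(K)=\sum_{|A|\leq n}\varphi\bigl(G_A,\Ind(A)\bigr)
\end{equation}
for every virtual knot $K$ and every based Gauss diagram $G$ of $K$.
\end{theorem}

One direction is immediate. Suppose that \eqref{formula} holds and that $D$ has $n+1$ singular crossings. Each $A$ with $|A|\leq n$ omits one of them, and switching that crossing changes neither $G_A$ nor $\Ind(A)$. So the terms of $v([D])$ cancel in pairs. The rest of this section proves the converse.

\subsection{Labelled diagrams}
A \emph{labelled diagram} $P$ over a based surface $\Sigma$ consists of an element $\gamma\in\pi_1(\Sigma)$ and a chord diagram on $[0,1]$ in which each chord $c$ has
\begin{itemize}
\item a sign $\delta(c)=\pm1$;
\item a type, which is \emph{descending}, \emph{ascending} or \emph{singular};
\item a label $h_c\in\pi_1(\Sigma)$.
\end{itemize}
Chords of the first two types are called \emph{real}. We put $w(c)=\delta(c)$ for a descending chord and $w(c)=-\delta(c)$ for an ascending one. An embedding $\iota$ of based surfaces gives a labelled diagram $\iota_*P$. If $A$ is a set of real chords, then $P_A$ is obtained by deleting the real chords outside $A$. Singular chords are never deleted.

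A long diagram $D$, possibly singular, gives a labelled diagram $P(D)$. Here $\delta(c)$ is the orientation of the frame formed by the first and second tangent vectors at $c$, and $c$ is descending if its overpass comes first. Then $w(c)$ is the writhe.

The endpoints of the singular chords cut $[0,1]$ into edges. We call an edge a \emph{stem} if its right end is the left endpoint of a singular chord. We call $P$ \emph{reduced} if all real chords are descending and none of them has an endpoint on a stem.

\begin{lemma}\label{normal}
Let $P$ be a labelled diagram over $\Sigma$ without real chords. There is a long diagram $D$ on $\Sigma$ such that $P(D)$ is reduced and $P(D)_\emptyset=P$. The element $[P]=[D]\in\Z\K$ depends only on $P$, and $[\iota_*P]=[P]$ for every embedding $\iota$ of based surfaces.
\end{lemma}
\begin{proof}
Let $P$ have $m$ chords, and let $\Gamma$ be the graph obtained from $[0,1]$ by identifying the two ends of each chord. The signs $\delta$ give cyclic orders at its four-valent vertices. Each such vertex is the right end of exactly one stem, and this stem starts at $0$ or at a vertex visited earlier. So the stems form a tree $T$ containing $0$ and all four-valent vertices, and there are $m+1$ other edges. The loops defining $\gamma$ and the $h_c$ form a free basis of $\pi_1(\Gamma\cup E)$. Hence to give these elements is the same as to give a homotopy class of maps $\Gamma\to\Sigma$ relative to $\{0,1\}$.

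Let $N$ be a small half-disc around $e_0$, and let $\Sigma'$ be the closure of $\Sigma\setminus N$. Embed $T$ and the adjacent germs of the other edges in $N$, respecting the cyclic orders, so that the germs end on the frontier of $N$. There remain $m+1$ arcs to be drawn in $\Sigma'$. Since $N$ is contractible and $\Sigma'\to\Sigma$ is a homotopy equivalence, $P$ prescribes exactly one homotopy class in $\Sigma'$, relative to the endpoints, for each arc. Draw the arcs generically in these classes and make all their crossings descending. This gives $D$.

Now let $D$ be any diagram with the stated properties. No real crossing lies on a stem, so $T$ is embedded, and a regular neighbourhood of $T$ is a half-disc meeting $D$ as above. After an isotopy that shrinks this neighbourhood along $T$, we may assume that $D\cap N$ is the picture already chosen, with the same parametrization. Lift the remaining arcs to $\Sigma'\times[0,1]$ by giving the point with parameter $t$ the height $1-t$. This lift has the correct crossings, because they are all descending. Distinct points have distinct heights, so every homotopy of the arcs in $\Sigma'$ relative to their endpoints lifts to an isotopy. Thus each resolution of $D$ is determined up to isotopy by $P$. Finally, $\iota(D)$ has the stated properties for $\iota_*P$ and has the same Gauss diagram as $D$.
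\end{proof}

\subsection{Two moves}
The first move is the \emph{push}. Let $d$ be a singular chord with endpoints $s<t$. Let $c$ be a real chord with endpoints $x$ and $y$, where $x$ is the last endpoint on the stem ending at $s$. In a long diagram $D$ we can slide the strand through $y$ along the stem and across the singular crossing $d$, keeping it above or below as it was at $c$. This gives a diagram $D'$ with $[D']=[D]$, in which $c$ is replaced by crossings $c_1,c_2,c_3$ with the other three branches at $d$.

On the labelled diagram the effect is as follows. The point $x$ disappears and $y$ is replaced by three consecutive points. The chord $c_j$ joins one of these, say $y_j$, to a new point $x_j$. Here $x_1$ is immediately after $s$, $x_2$ is immediately before $t$, and $x_3$ is immediately after $t$. The new labels are given by
\[
h(y_1,x_1)=h(y,x),\qquad h(y_2,x_2)=h(y_3,x_3)=h(y,x)\,h(s,t),
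\]
where $h(b,a)=h(a,b)^{-1}$, and the other labels do not change. The order of the $y_j$ and the new signs and types are read from the local picture. That picture is determined by $\delta(c)$, $\delta(d)$, the type of $c$ and the order of $x,y,s,t$.

The same rule therefore defines a push $P\mapsto P'$ for every labelled diagram with such chords $c$ and $d$. It commutes with $\iota_*$ and with the deletion of real chords other than $c$. Moreover, deleting $c$ from $P$ has the same result as deleting $c_1,c_2,c_3$ from $P'$. For $J\subset\{c_1,c_2,c_3\}$, let $P'(J)$ be obtained from $P'$ by deleting the new chords outside $J$.

The second move is the \emph{switch}. For an ascending chord $c$, let $P^\downarrow$ and $P^\times$ be obtained by changing the type of $c$ to descending and to singular respectively. For a long diagram we have
\begin{equation}\label{switch}
[D]=[D^\downarrow]+w(c)[D^\times].
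\end{equation}

To each $P$ that is not reduced we assign one of these moves. If some stem contains an endpoint of a real chord, we push at the last such endpoint on the first such stem. Otherwise we switch the ascending chord whose left endpoint comes first. The real chord at which the move is made is called \emph{active}. The following property is clear from the rule.
\begin{itemize}
\item[$(*)$] If $A$ contains the active chord of $P$, then the same move, at the same place, is assigned to $P_A$.
\end{itemize}

Fix $n$, and let $P$ have $m\leq n+1$ singular chords. Let $b_i$ be the number of real chords with both ends on the $i$-th stem, $a_i$ the number of endpoints of real chords on that stem, and $u$ the number of ascending chords. The \emph{complexity} of $P$ is
\[
\kappa(P)=(n+1-m,\ b_1,a_1,\ \ldots,\ b_m,a_m,\ u).
\]
The lexicographic order on complexities is a well-ordering.

\begin{lemma}\label{terminate}
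Let $m\leq n$. If a push is assigned to $P$, then $\kappa(P'(J))<\kappa(P)$ for all $J$. If a switch is assigned to $P$, then $\kappa(P^\downarrow)<\kappa(P)$ and $\kappa(P^\times)<\kappa(P)$.
\end{lemma}
\begin{proof}
Suppose that we push on the $i$-th stem. The earlier stems carry no real endpoints, so $y$ is not on one of them, and all the $x_j$ lie to the right of the $i$-th stem. Hence the earlier stems remain empty. If $y$ is on the $i$-th stem, then $b_i$ drops by one. If not, then $b_i$ is unchanged and $a_i$ drops by one. Deleting real chords increases no entry. For a switch, passing to $P^\downarrow$ lowers only $u$, and passing to $P^\times$ lowers the first entry.
\end{proof}

\subsection{Construction of the weights}
Let $v$ have degree at most $n$. Put $\varphi(P)=0$ if $P$ has more than $n$ singular chords. For the other labelled diagrams, over all based surfaces, define $\varphi$ by induction on the complexity:
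\begin{equation}\label{recursion}
\varphi(P)=
\begin{cases}
v([P])&\text{if $P$ has no real chords;}\\
0&\text{if $P$ is reduced and has a real chord;}\\
\sum_{J\neq\emptyset}\varphi(P'(J))&\text{if a push is assigned to $P$;}\\
\varphi(P^\downarrow)+w(c)\varphi(P^\times)&\text{if a switch at $c$ is assigned to $P$.}
\end{cases}
\end{equation}

\begin{lemma}\label{weights}
The function $\varphi$ has the following properties.
\begin{enumerate}
\item $\varphi(P)=0$ if $P$ has more than $n$ chords in total.
\item $\varphi(\iota_*P)=\varphi(P)$ for every embedding $\iota$ of based surfaces.
\item If $D$ is a long diagram and $P=P(D)$, then $v([D])=\sum_A\varphi(P_A)$, where $A$ runs over all sets of real chords.
\end{enumerate}
\end{lemma}
\begin{proof}
All three statements are clear when there are more than $n$ singular chords. Otherwise we use induction on the complexity.

For (1), a diagram with more than $n$ chords then has a real chord. So either $\varphi(P)=0$ by definition, or one of the last two lines of \eqref{recursion} applies. Every diagram appearing in those lines has at least as many chords as $P$.

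For (2), the choice of the move does not depend on the labels, both moves commute with $\iota_*$, and $[\iota_*P]=[P]$ by Lemma \ref{normal}.

For (3) there are three cases.
\begin{itemize}
\item $P$ is reduced. Then so is each $P_A$, and the sum equals $\varphi(P_\emptyset)=v([P_\emptyset])$. This is $v([D])$ by Lemma \ref{normal}.

\item A push at $c$ is assigned to $P$. Let $B$ be a set of real chords not containing $c$. Then $P_B=P'_B$, and by $(*)$ we have
\[
\varphi(P_{B\cup\{c\}})=\sum_{J\neq\emptyset}\varphi(P'_{B\cup J}).
\]
Summing over $B$ shows that the sums for $P$ and for $P'$ agree. By induction the latter is $v([D'])=v([D])$.

\item A switch at $c$ is assigned to $P$. For $B$ as before we have $P_B=P^\downarrow_B$, and by $(*)$
\[
\varphi(P_{B\cup\{c\}})=\varphi(P^\downarrow_{B\cup\{c\}})+w(c)\varphi(P^\times_B).
\]
Summing over $B$ and using induction we get $v([D^\downarrow])+w(c)v([D^\times])$. This is $v([D])$ by \eqref{switch}.\qedhere
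\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Realize $G$ by a long diagram $D$ without singular crossings. The labelled diagram $P(D)_A$ consists of $G_A$ and a representative of $\Ind(A)$. By Lemma \ref{weights}(2), the value of $\varphi$ on it does not depend on the representative. Parts (3) and (1) now give \eqref{formula}.
\end{proof}

\begin{remark}
Although the sum \eqref{formula} is independent of the base point, its terms need one, even for classical knots. Suppose that the Casson invariant were a sum of weights of unbased subdiagrams with at most two chords. Diagrams of the unknot with at most two curls show that only intersecting pairs can have nonzero weight. The standard diagrams of the positive torus knots $T(2,3)$ and $T(2,5)$ contain $3$ and $10$ intersecting pairs, all isomorphic. But their Casson invariants are $1$ and $3$.
\end{remark}

\section{Extension of finite type invariants}
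\subsection{The retraction theorem}
Let $\K_g$ be the set of virtual knots of supporting genus at most $g$. Let $F_n^g\subset\Z\K_g$ be spanned by the diagrams on $\Sigma_g$ with $n$ singular crossings. Thus
\[
F_0^g=\Z\K_g,\qquad F_n^g\subset F_n^{g+1},\qquad F_n=\bigcup_gF_n^g,
\]
and $(F_n^0)_n$ is the Vassiliev filtration of classical knots. We say that a function on $\K_g$ has \emph{degree at most $n$ on $\Sigma_g$} if it vanishes on $F^g_{n+1}$.

\begin{theorem}\label{retract}
There are homomorphisms $R_g:\Z\K\to\Z\K_g$, for $g\geq0$, such that $R_g$ is the identity on $\Z\K_g$, $R_gR_{g+1}=R_g$, and $R_g(F_n)=F_n^g$ for all $n$.
\end{theorem}

We shall lower the genus by one at a time.

\subsection{Thin sets of chords}
Let $\Sigma=\Sigma_g$ with $g\geq1$. Give it a flat or hyperbolic metric, and let $p:\widetilde\Sigma\to\Sigma$ be the universal covering, with deck group $\pi=\pi_1(\Sigma)$. For a simple closed geodesic $\alpha$, each component of $\widetilde\Sigma\setminus p^{-1}(\alpha)$ is open and convex. Let $\mathcal S$ be the set of stabilizers of all such components, for all $\alpha$. Every essential simple closed curve is isotopic to a geodesic. Hence $\mathcal S$ is invariant under conjugation and under homeomorphisms of $\Sigma$.

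By the genus of an open surface we mean half the rank of its intersection form. It bounds the genus of every compact subsurface.

\begin{lemma}\label{genus}
If $H$ is the intersection of finitely many, and at least one, members of $\mathcal S$, then $\widetilde\Sigma/H$ has genus less than $g$.
\end{lemma}
\begin{proof}
If $H$ is trivial or cyclic, then $\widetilde\Sigma/H$ is a plane or an annulus. This covers the case $g=1$. Otherwise $\widetilde\Sigma$ is the hyperbolic plane and $H$ contains two elements with distinct axes.

Let $H$ be the intersection of the stabilizers of $U_1,\ldots,U_r$, where $U_i$ is a component of $\widetilde\Sigma\setminus p^{-1}(\alpha_i)$. Each closure $\overline U_i$ is convex and $H$-invariant, so it contains both axes and their convex hull. This hull has nonempty interior. Therefore $U=\bigcap_iU_i$ is nonempty, open, convex and $H$-invariant.

If $k\in\pi$ and $kU$ meets $U$, then $kU_i=U_i$ for all $i$, so $k\in H$. Hence $U/H$ embeds in $\Sigma\setminus\alpha_1$ and has genus less than $g$. The inclusion $U/H\to\widetilde\Sigma/H$ is a homotopy equivalence which preserves intersection numbers, so the two surfaces have the same genus.
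\end{proof}

Let $D$ be a diagram on $\Sigma$ with Gauss diagram $G$. Choose a point of $D$ and a lift of it to $\widetilde\Sigma$, and define $\gamma,h_c\in\pi$ as in Section 2.2. Other choices replace the subgroup generated by $\gamma$ and $\{h_c:c\in A\}$ by a conjugate. We call $A$ \emph{thin} if this subgroup is contained in a member of $\mathcal S$. Writing $[G_B]$ for the virtual knot with Gauss diagram $G_B$, we put
\begin{equation}\label{Pi}
\Pi(D)=\sum_{A\text{ thin}}\ \sum_{B\subset A}(-1)^{|A\setminus B|}[G_B]\in\Z\K.
\end{equation}
The inner sum is the alternating sum of subdiagrams used in \cite{GPV}.

If a subgroup $H\subset\pi$ contains $\gamma$, then $D$ lifts to a closed diagram $D_H$ on $\widetilde\Sigma/H$. The crossings of $D_H$ are the lifts of the crossings in $C_H=\{c:h_c\in H\}$, so its Gauss diagram is $G_{C_H}$.

Choose $H_1,\ldots,H_r\in\mathcal S$, all containing $\gamma$, such that every thin set is contained in some $C_{H_i}$. We allow $r=0$ if there is no thin set. Put $H_J=\bigcap_{i\in J}H_i$. By inclusion and exclusion, the indicator function of the thin sets is
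\[
A\longmapsto\sum_{\emptyset\neq J\subset\{1,\ldots,r\}}(-1)^{|J|+1}\,\mathbf 1\{A\subset C_{H_J}\}.
\]
For any set $C$ of chords we have $\sum_{A\subset C}\sum_{B\subset A}(-1)^{|A\setminus B|}[G_B]=[G_C]$. Consequently, for every such choice of the $H_i$,
\begin{equation}\label{covers}
\Pi(D)=\sum_{\emptyset\neq J\subset\{1,\ldots,r\}}(-1)^{|J|+1}[D_{H_J}].
\end{equation}

\begin{lemma}\label{Pilemma}
The map $\Pi$ has the following properties.
\begin{enumerate}
\item It is invariant under isotopies in $\Sigma\times[0,1]$ and under orientation preserving homeomorphisms of $\Sigma$.
\item If $D$ misses an essential simple closed curve, then $\Pi(D)=[D]$.
\item If $D$ has $n\geq0$ singular crossings, then the alternating sum of the values of $\Pi$ on its resolutions lies in $F_n^{g-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Invariance under homeomorphisms follows from \eqref{Pi} and the invariance of $\mathcal S$. Given an isotopy from $D$ to $D'$, follow the chosen point and its lift along the isotopy. Then $D$ and $D'$ have the same $\gamma$, and for every $H$ containing $\gamma$ the isotopy lifts to an isotopy from $D_H$ to $D'_H$. Choose one list $H_1,\ldots,H_r$ that serves for both diagrams and apply \eqref{covers}.

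(2) By (1) we may assume that $D$ misses a simple closed geodesic $\alpha$. The lift of $D$ to $\widetilde\Sigma$ then stays in one component $U$ of $\widetilde\Sigma\setminus p^{-1}(\alpha)$. Each of $\gamma$ and the $h_c$ carries a point of $U$ into $U$, so it stabilizes $U$. Thus all sets are thin, and \eqref{Pi} reduces to $[G]$.

(3) All resolutions have the same labels, so we can use one list in \eqref{covers} for all of them. Fix $J$. If some singular crossing is not in $C_{H_J}$, then the terms belonging to $J$ cancel in pairs. Otherwise their alternating sum is, up to sign, represented by the lift of $D$ to $\widetilde\Sigma/H_J$, which has $n$ singular crossings. By Lemma \ref{genus}, a neighbourhood of this lift embeds in $\Sigma_{g-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{retract}]
For $g\geq1$ and $K\in\K_g$, choose a diagram $D$ of $K$ on $\Sigma_g$ and put $\Pi_g(K)=\Pi(D)$. If $g(K)=g$, this is independent of $D$ by Theorem \ref{kup} and Lemma \ref{Pilemma}(1). If $g(K)<g$, then Theorem \ref{kup} and Lemma \ref{Pilemma}(1),(2) give $\Pi(D)=K$ for every choice of $D$. So we obtain a homomorphism $\Pi_g:\Z\K_g\to\Z\K_{g-1}$ which is the identity on $\Z\K_{g-1}$. By Lemma \ref{Pilemma}(3) it maps $F_n^g$ into $F_n^{g-1}$.

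For $N>g$, define $R_g$ on $\Z\K_N$ by
\[
R_g=\Pi_{g+1}\Pi_{g+2}\cdots\Pi_N.
\]
These definitions agree as $N$ grows, because $\Pi_{N+1}$ is the identity on $\Z\K_N$. The resulting map is the identity on $\Z\K_g$, satisfies $R_gR_{g+1}=R_g$, and maps each $F_n^N$ into $F_n^g$. Since it fixes $F_n^g$, we get $R_g(F_n)=F_n^g$.
\end{proof}

\begin{example}
On the torus, $\mathcal S$ consists of the maximal cyclic subgroups. If $\gamma\neq1$, then $\Pi(D)$ is a single lift of $D$ to an annulus. If $\gamma=1$ and the labels lie in distinct subgroups $H_1,\ldots,H_r\in\mathcal S$, where $r\geq1$, then
\[
\Pi(D)=[D_{H_1}]+\cdots+[D_{H_r}]-(r-1)[D_{\{1\}}].
\]
\end{example}

\subsection{Applications}
\begin{corollary}\label{extend}
Every function of degree at most $n$ on $\Sigma_g$ extends to a virtual knot invariant of degree at most $n$ with values in the same abelian group. In particular, every finite type invariant of classical knots extends to an invariant of virtual knots of the same degree.
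\end{corollary}
\begin{proof}
The extension of $v$ is $v\circ R_g$.
\end{proof}

Fix an abelian group of values. Let $\mathcal V_n$ be the group of virtual knot invariants of degree at most $n$. Let $\mathcal V_n^g$ be the group of functions on $\K_g$ that have degree at most $n$ on $\Sigma_g$ and vanish on $\K_{g-1}$, where $\K_{-1}=\emptyset$.

\begin{corollary}\label{split}
The map $(u_g)\mapsto\sum_gu_g\circ R_g$ is an isomorphism $\prod_{g\geq0}\mathcal V_n^g\to\mathcal V_n$ for every $n$.
\end{corollary}
\begin{proof}
On a knot $K$ the terms with $g>g(K)$ vanish, so the sum is finite. If the sum is zero, then restricting it to $\K_0,\K_1,\ldots$ shows successively that each $u_g$ is zero. Given $v\in\mathcal V_n$, let $u_g$ be the restriction of $v-v\circ R_{g-1}$ to $\K_g$, where $R_{-1}=0$. Then $u_g\in\mathcal V_n^g$, and $\sum_gu_g\circ R_g=\sum_gv\circ(R_g-R_{g-1})=v$.
\end{proof}

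\section{Explicit invariants of every degree}
\subsection{The $(n+1)$-loop invariants}
Let $D$ be a diagram on a surface, and let $A$ be a set of $n\geq1$ pairwise nonintersecting chords of its Gauss diagram. These chords cut the disc of the Gauss diagram into $n+1$ regions. Smoothing the crossings of $A$ along the orientation gives one closed curve $L_Q$ for each region $Q$. We call $L_Q\cdot D$ the \emph{index} of $Q$. These indices have sum zero.

Each chord $c\in A$ borders two regions. Its \emph{front} region is the one containing the arc that leaves the tail of $c$, and the other is its \emph{back} region. The indices of all regions on the front side of $c$ add up to $\ind(c)$. So the indices of the regions are determined by $G_A$ and the ordinary chord indices.

Let $X$ be a set of $n+1$ distinct nonzero integers with sum zero. We call $A$ \emph{$X$-admissible} if the indices of its regions are the elements of $X$ and, for each chord of $A$, the front region has larger index than the back region. Define
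\[
a_X(K)=\sum_{A\ X\text{-admissible}}\ \prod_{c\in A}w(c).
\]
For $X=\{k,-k\}$ this is a coefficient of the writhe polynomial. For $n=2$ it is a relative of the three loop invariant \cite{CD}.

\begin{theorem}\label{loops}
For each $X$ as above, $a_X$ is a virtual knot invariant of degree exactly $n$ which vanishes on classical knots. Moreover, there is a virtual knot $K_X$ such that
\begin{enumerate}
\item every invariant of degree less than $n$ has the same value on $K_X$ as on the unknot;
\item $a_X(K_X)=1$, and $a_Y(K_X)=0$ for every other such set $Y$ with $n+1$ elements.
\end{enumerate}
\end{theorem}

There are infinitely many sets $X$ for each $n$, so no nontrivial linear combination of the corresponding invariants is a function of invariants of lower degree.

\begin{proof}
We first check invariance. Each move takes place in a disc, and closed curves that agree outside a disc are homologous. Hence sets containing no crossing of the move contribute equally on both sides.
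\begin{itemize}
\item $\Omega_1$: the new chord cuts off a region of index zero, so it belongs to no admissible set.

\item $\Omega_2$: if both new chords belong to a nonintersecting set, then the region between them has index zero. On the admissible sets containing exactly one of them, exchanging the two chords is a sign reversing involution.

\item $\Omega_3$: by \cite{Pol} it is enough to treat the braid-like move with three positive crossings. Let $T,M,B$ be the short arcs of the Gauss diagram given by the top, middle and bottom strands. The chords are $p:T\to M$, $q:T\to B$ and $r:M\to B$. On one side their endpoints appear on $T,M,B$ in the orders $(p,q)$, $(p,r)$, $(q,r)$, and on the other side all three orders are reversed. Sets containing just one of these chords contribute equally on both sides.

On one of the two sides, the only nonintersecting pair among $p,q,r$ is $\{p,r\}$. On the other, the nonintersecting pairs are $\{p,q\}$ and $\{q,r\}$. So no admissible set contains all three chords.

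Fix a nonintersecting set $A_0$ of $n-2$ other chords. It can be added to any one of these pairs exactly when each of its chords has both ends in one of the three gaps between $T,M,B$. In that case the three regions bordering the pair correspond to the three gaps. The indices of all regions, and the conditions at the chords of $A_0$, are the same for the three pairs. Let $x,y,z$ be the indices belonging to the gaps, in cyclic order starting after $T$. The conditions at the two chords of the pair are as follows.
\[
\begin{array}{c|c|c|c}
\text{cyclic order}&\{p,r\}&\{p,q\}&\{q,r\}\\\hline
T,M,B&x>z,\ y>z&x>y>z&y>x>z\\
T,B,M&x>y,\ x>z&x>y>z&x>z>y
\end{array}
\]
The numbers $x,y,z$ are distinct whenever there is a contribution. In each row the first condition is then the disjoint union of the other two, so the contributions of the two sides agree.
\end{itemize}

Thus $a_X$ is an invariant. It has the form \eqref{formula}, so its degree is at most $n$. It vanishes on classical knots because all regions of a planar diagram have index zero.

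Next let $D$ have $n$ singular crossings. After cancellation, only the set of these $n$ crossings contributes to $a_X([D])$. Switching a crossing exchanges its front and back regions, so at most one resolution makes this set admissible. The sign of that resolution cancels the product of the writhes. Hence
\begin{equation}\label{symbol}
a_X([D])=
\begin{cases}
1&\text{if the singular chords are pairwise nonintersecting}\\
&\text{and the indices of their regions form the set $X$;}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

To construct $K_X$ we use braid commutators, following Stanford \cite{Sta}. Write $X=\{x_0,\ldots,x_n\}$, and let $U$ be an essential simple closed curve on the torus. As a virtual knot, $U$ is trivial. By an isotopy in the thickened torus, pull $n+1$ fingers out of $U$ so that their tips cross a small rectangle as parallel upward strands. Number these $0,\ldots,n$ from left to right, and arrange that the knot visits them in this cyclic order.

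Let $\ell_i$ be the loop formed by the arc from the top of strand $i$ to the bottom of strand $i+1$, closed up inside the rectangle, with subscripts modulo $n+1$. Each finger can be wound any number of times in the direction transverse to $U$, and $\sum x_i=0$. So we can arrange that $\ell_i\cdot U=x_i$ for all $i$.

Let $K_X$ be obtained by inserting in the rectangle the pure braid
\[
\beta=[\sigma_1^2,[\sigma_2^2,\ldots,[\sigma_{n-1}^2,\sigma_n^2]\ldots]],
\]
where $[a,b]=aba^{-1}b^{-1}$, words are read upwards, and $\beta=\sigma_1^2$ if $n=1$. Let $I$ be the augmentation ideal in the group ring of the pure braid group. A pure braid can be trivialized by crossing changes, so insertion in the rectangle maps $I^k$ into $F_k$. Put $t_i=\sigma_i^2-1$; this is a braid with one singular crossing, between strands $i-1$ and $i$. The identity $[a,b]-1=(ab-ba)a^{-1}b^{-1}$ gives by induction
\[
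\beta-1\equiv[t_1,[t_2,\ldots,[t_{n-1},t_n]\ldots]]\pmod{I^{n+1}},
\]
with ring commutators on the right. In particular $K_X-U\in F_n$, which proves (1).

Each monomial on the right contains every $t_i$ once. The chords of $t_i$ and $t_{i+1}$ are nonintersecting exactly when $t_i$ comes first. So the only monomial with pairwise nonintersecting chords is $t_1t_2\cdots t_n$, which has coefficient $1$. Its regions give curves homologous to $\ell_0,\ldots,\ell_n$. Now \eqref{symbol} proves (2), and it follows that the degree of $a_X$ is exactly $n$.
\end{proof}

\section{What remains open?}
Theorem \ref{main} produces a formula for each invariant. Like Goussarov's theorem, it does not list the functions $\varphi$ for which \eqref{formula} is an invariant. The natural complement would be a virtual Kontsevich theorem. It would say that every rational function on flat virtual knots with $n$ singular crossings which satisfies the one-term and four-term relations is the $n$-th derivative of an invariant. For $n=1$ this follows from Henrich's construction \cite{Hen}. We have neither proved nor disproved it for general $n$. Corollary \ref{split} shows that it can be studied on one closed surface at a time.

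By Theorem \ref{main}, the extension of a classical invariant given by Corollary \ref{extend} has a formula whose weights may depend on the indices. The conjecture of Goussarov, Polyak and Viro \cite{GPV} asks for an extension to long virtual knots with weights that do not depend on the indices at all. Our method does not decide that conjecture.

\begin{thebibliography}{99}
\bibitem{CKS} J. S. Carter, S. Kamada and M. Saito, \emph{Stable equivalence of knots on surfaces and virtual knot cobordisms}, J. Knot Theory Ramifications \textbf{11} (2002), 311--322.
\bibitem{Che} Z. Cheng, \emph{The chord index, its definitions, applications and generalizations}, arXiv:1606.01446; Canad. J. Math. \textbf{73} (2021), 597--621. Numbering refers to the arXiv version of June 2016.
\bibitem{CGX} Z. Cheng, H. Gao and M. Xu, \emph{Some remarks on the chord index}, arXiv:1811.09061.
\bibitem{CDM} S. Chmutov, S. Duzhin and J. Mostovoy, \emph{Introduction to Vassiliev knot invariants}, Cambridge University Press, 2012.
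\bibitem{CD} M. W. Chrisman and H. A. Dye, \emph{The three loop isotopy and framed isotopy invariants of virtual knots}, Topology Appl. \textbf{172} (2014), 107--134.
\bibitem{CM} M. W. Chrisman and V. O. Manturov, \emph{Parity and exotic combinatorial formulae for finite-type invariants of virtual knots}, J. Knot Theory Ramifications \textbf{21} (2012).
\bibitem{Fie} T. Fiedler, \emph{A small state sum for knots}, Topology \textbf{32} (1993), 281--294.
\bibitem{GPV} M. Goussarov, M. Polyak and O. Viro, \emph{Finite-type invariants of classical and virtual knots}, Topology \textbf{39} (2000), 1045--1068.
\bibitem{GV} S. A. Grishanov and V. A. Vassiliev, \emph{Fiedler type combinatorial formulas for generalized Fiedler type invariants of knots in $M^2\times\mathbf R^1$}, Topology Appl. \textbf{156} (2009), 2307--2316.
\bibitem{Hen} A. Henrich, \emph{A sequence of degree one Vassiliev invariants for virtual knots}, J. Knot Theory Ramifications \textbf{19} (2010), 461--487.
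\bibitem{HNNS} R. Higa, T. Nakamura, Y. Nakanishi and S. Satoh, \emph{The intersection polynomials of a virtual knot I: Definitions and calculations}, Indiana Univ. Math. J. \textbf{72} (2023).
\bibitem{KK} N. Kamada and S. Kamada, \emph{Abstract link diagrams and virtual knots}, J. Knot Theory Ramifications \textbf{9} (2000), 93--106.
\bibitem{Kau} L. H. Kauffman, \emph{Virtual knot theory}, European J. Combin. \textbf{20} (1999), 663--690.
\bibitem{Kup} G. Kuperberg, \emph{What is a virtual link?}, Algebr. Geom. Topol. \textbf{3} (2003), 587--591.
\bibitem{Man} V. O. Manturov, \emph{Parity and projection from virtual knots to classical knots}, J. Knot Theory Ramifications \textbf{22} (2013); arXiv:1011.4640.
\bibitem{Mor} A. Mortier, \emph{Virtual knot theory on a group}, arXiv:1403.3419.
\bibitem{Nik} I. Nikonov, \emph{Homotopy index polynomials for knotoids}, arXiv:2607.04737.
\bibitem{Pet} N. Petit, \emph{Finite-type invariants of long and framed virtual knots}, arXiv:1610.03825.
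\bibitem{Pol} M. Polyak, \emph{Minimal generating sets of Reidemeister moves}, Quantum Topol. \textbf{1} (2010), 399--411.
\bibitem{SW} S. Satoh and K. Wada, \emph{The $V_1$- and $V_2$-polynomials of a long virtual knot}, arXiv:2601.15634.
\bibitem{Sta} T. Stanford, \emph{Braid commutators and Vassiliev invariants}, Pacific J. Math. \textbf{174} (1996), 269--276.
\end{thebibliography}
\end{document}
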